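\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\newtheorem*{thm*}{Theorem}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\td}{\widetilde}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

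\begin{document}
\title[Cohomology of regular centralizers]
{Cohomology of regular centralizers and Kostant's theorem in higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cohomology of the centralizer $\g_x$ of a regular element in a complex semisimple Lie algebra of rank $r$, with coefficients in an arbitrary finite dimensional $\g$-module $V$. We show that $H^i(\g_x,V)$ has dimension $\binom{r}{i}\dim V^{\g_x}$, and we give its graded character when $x$ is nilpotent. This extends the theorems of Kostant and Graham on $H^0$ to all degrees. It yields the coherent cohomology of the principal nilpotent orbit, and the Betti numbers of the intersection cohomology of a spherical Schubert variety over the cohomology ring of the affine Grassmannian.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
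\subsection{}
Let $\g$ be a complex semisimple Lie algebra of rank $r$, with adjoint group $G$ and Cartan subalgebra $\h$. The centralizers $\g_x$ of the regular elements $x\in\g$ form a family of $r$-dimensional abelian subalgebras, in which $\h$ degenerates to the centralizer $\g_e$ of a principal nilpotent element. Kostant \cite{Ko1} proved that the invariants of a finite dimensional $G$-module $V$ do not jump in this family:
\begin{equation}\label{Kostant}
\dim V^{\g_x}=\dim V^{\h}.
\end{equation}
This determines the ring of functions on the nilpotent cone as a $G$-module. The degrees of $V^{\g_e}$ are the generalized exponents of $V$, which were computed by Hesselink \cite{He}. Graham \cite{Gr} treated the representations which do not factor through $G$, and Ginzburg \cite{Gi1,Gi2} interpreted these results in terms of the affine Grassmannian.

The space $V^{\g_x}$ is $H^0(\g_x,V)$, and one may ask for the higher cohomology. For $x=e$, this is the problem of finding the Betti numbers of $V$ over the polynomial ring $\Sym(\g_e)$. It is also the problem of finding the higher coherent cohomology of the principal nilpotent orbit. Poincar\'e duality gives $H^r$, and the Euler characteristic then gives the answer for $r\le 2$. In higher rank, semicontinuity gives only a lower bound. The Betti numbers cannot be read off from the Hilbert series either, since cancellation already occurs for $\mf{sl}_4$ (Example \ref{ghost}). We have not found the general problem treated in the literature.

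In this paper, we solve it for every $\g$, every regular $x$ and every $V$.

\subsection{}
For $\g$ simple and $\lambda$ dominant, let $V(\lambda)$ be the irreducible module of highest weight $\lambda$. Let $\nu$ be the unique weight congruent to $\lambda$ modulo the root lattice which is zero or dominant minuscule, and let $m_\lambda$ be the multiplicity of $\nu$ in $V(\lambda)$. Our main result is the following.

\begin{thm*}
Let $x\in\g$ be regular and let $V$ be a finite dimensional $\g$-module. Then
\[
\dim H^i(\g_x,V)=\binom{r}{i}\dim V^{\g_x}\qquad (0\le i\le r).
\]
If $\g$ is simple, then the $i$-th module in the minimal free resolution of $V(\lambda)$ over $\Sym(\g_e)$ has rank $\binom{r}{i}m_\lambda$.
\end{thm*}

We also express the graded character of each $H^i(\g_e,V)$ as a sum over the nilpotent orbits, with coefficients given by the multiplicities of $\Lambda^i\h$ in the Springer representations (Theorem \ref{graded}).

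The equality in the theorem does not come from the product $V^{\g_x}\otimes\Lambda^i\g_x^*\to H^i(\g_x,V)$. That map is zero for $\g=\mf{sl}_2$, $x=e$, $i=1$ and $V$ non-trivial irreducible. The equality also fails for other abelian subalgebras of dimension $r$. For example, the natural representation of $\mf{sl}_3$ has Betti numbers $1,3,2$ over the nilradical of one maximal parabolic subalgebra.

The proof goes as follows. The cochain complexes of the $\g_x$ form a complex $K(V)$ over Kostant's slice $S$, and we must show that its cohomology is free. The sum of these complexes over all $V$ is the relative de Rham complex of the action map $G\times S\to\g$. Hence its cohomology consists of $D$-modules on $\g$. We identify them with direct summands of the Grothendieck--Springer $D$-module studied by Hotta and Kashiwara \cite{HK}. For this we use the embedding of $G\times S$ into a family of Hessenberg varieties (cf.\ \cite{AC}) and a theorem of Precup and Sommers \cite{PS}. Freeness then follows from the semismallness of the Springer resolution.

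The closest earlier work in higher degree that we know is in type $A$. Etingof, Gorsky and Losev \cite{EGL} computed the Koszul homology of certain singular vectors for the rational Cherednik algebra. They found Cohen--Macaulay modules indexed by hook partitions, which are related to equivariant $D$-modules on $\mf{sl}_n$ by the functor of \cite{CEE}. We do not use these results.

\subsection{}
In Section \ref{complex}, we recall Kostant's slice and define $K(V)$. In Section \ref{direct image}, we compute the direct image of the structure sheaf under $G\times S\to \g$. Section \ref{Betti} contains the proof of the main theorem and its applications. The graded character is obtained in Section \ref{character}.

\section{Regular centralizers and the complex $K(V)$}\label{complex}
In this section, we fix our notation and put the cochain complexes of the regular centralizers into a family. The base field is $\C$, and $\g$ is simple except in Theorem \ref{main}.

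\subsection{Kostant's slice}
Let $T\subset G$ be the maximal torus with Lie algebra $\h$, and let $W$ be the Weyl group. Let $e_1,\ldots,e_r$ be root vectors for the simple roots. Put $e=\sum_j e_j$, and let $(e,h,f)$ be an $\mf{sl}_2$-triple with $h\in\h$. We denote by $B=TN$ the Borel subgroup corresponding to the \emph{negative} roots, and by $\mf b=\h\oplus\mf n$ its Lie algebra.

Let $A=\C[\g]^G=\C[p_1,\ldots,p_r]$, where $p_j$ is homogeneous of degree $d_j\geq 2$. The ideal $\mf m=(p_1,\ldots,p_r)$ of $A$ defines the nilpotent cone $\mc N$. Let $\xi_j:\g\to\g$ be the gradient of $p_j$ with respect to the Killing form. It is $G$-equivariant of degree $d_j-1$. Put $S=e+\g_f$. We use the following results of Kostant \cite{Ko1,Ko2}.
\begin{itemize}
\item[(K1)] If $x$ is regular, then $\g_x$ is abelian with basis $\xi_1(x),\ldots,\xi_r(x)$.
\item[(K2)] The slice $S$ consists of regular elements and meets every regular orbit exactly once. We have $\g=\g_f\oplus[\g,s]$ for $s\in S$, and the restriction $A\to\C[S]$ is an isomorphism.
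\item[(K3)] The action map $N\times S\to e+\mf b$ is an isomorphism.
\item[(K4)] The centralizer $G_e$ is the connected unipotent group $\exp(\g_e)$.
\end{itemize}
We identify $A$ with $\C[S]$. Its grading corresponds to the action of $\C^\times$ on $S$ given by $t\cdot s=t\Ad(t^{-h/2})s$.

\subsection{The complex $K(V)$}
We grade a finite dimensional $\g$-module $V$ by the eigenvalues of $h/2$. The map $\xi_j$ acts pointwise on $A\otimes V=\C[S]\otimes V$. These $r$ operators commute by (K1), and $\xi_j$ is homogeneous of degree $d_j-1$.

\begin{df}{\rm
Let $\omega_1,\ldots,\omega_r$ be exterior variables with $\deg\omega_j=1-d_j$. We define
\[
K^i(V)=A\otimes V\otimes\Lambda^i(\omega_1,\ldots,\omega_r),\qquad d=\sum_{j=1}^r\xi_j\,\omega_j .
\]}
\end{df}

Then $K(V)$ is a complex of finitely generated graded free $A$-modules. By (K1), its fiber at $s\in S$ is the Chevalley--Eilenberg complex of $\g_s$ with coefficients in $V$. The grading on the fiber at $e$ is again given by $h/2$.

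If $s$ is semisimple, then $\g_s$ is conjugate to $\h$, and $H^i(\h,V)=V^{\h}\otimes\Lambda^i\h^*$. Such $s$ form a dense open subset of $S$. Hence
\begin{equation}\label{rank}
{\rm rank}_A\,H^i(K(V))=\binom{r}{i}\dim V^{\h}.
\end{equation}

We will use two standard facts. First, a finitely generated graded module of maximal depth over a positively graded polynomial ring is free. Second, a bounded complex of projective modules with projective cohomology is split, so that its cohomology commutes with every base change.

\section{A direct image from Kostant's slice}\label{direct image}
In this section, we realize the cohomology of $K(V)$ inside simple $D$-modules on $\g$. We follow \cite{HTT} for algebraic $D$-modules, and write $\varphi_+$ for the derived direct image under $\varphi$. All $D$-modules below are regular holonomic, so that the Riemann--Hilbert correspondence applies. We identify a quasi-coherent sheaf on $\g$ with its module of global sections, which is in particular an $A$-module.

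\subsection{The modules $M_E$}
Let $\mf H\subset\g$ be a $B$-stable subspace, and let
\[
\pi_{\mf H}:G\times^B\mf H\longrightarrow\g,\qquad (g,x)\longmapsto\Ad(g)x.
\]
We recall the following from Springer theory \cite{Lu,BM,HK}.
\begin{itemize}
\item[(S1)] The map $\pi_{\mf b}$ is small, and is a Galois covering with group $W$ over the regular semisimple locus $\g^{rs}$. Hence $\pi_{\mf b+}\mc O$ is concentrated in degree $0$, and
\[
\pi_{\mf b+}\mc O\cong\bigoplus_{E\in{\rm Irr}\,W}E\otimes M_E .
\]
Here $M_E$ is the simple $D$-module which extends the local system on $\g^{rs}$ associated to $E$.
\item[(S2)] The map $\pi_{\mf n}$ is a semismall resolution of $\mc N$. Hence $\pi_{\mf n+}\mc O$ is concentrated in degree $0$.
\end{itemize}
We also need the following theorem of Precup and Sommers, which proves a conjecture of Brosnan.

\begin{thm}[\cite{PS}]\label{PS}
Let $\mf H\subset\g$ be a $B$-stable subspace containing $\mf b$. Then every cohomology module of $\pi_{\mf H+}\mc O$ is a direct sum of modules $M_E$ with $E\in{\rm Irr}\,W$.
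\end{thm}

By the Fourier transform, this is equivalent to the statement in \cite{PS} that all simple summands of the direct image from $G\times^B\mf H^\perp$ occur in the Springer correspondence.

\begin{prop}\label{depth}
For $E\in{\rm Irr}\,W$, the local cohomology $H^k_{\mf m}(M_E)$ of the $A$-module $M_E$ vanishes for $k\ne r$.
\end{prop}
\pf Since $\mf m$ defines $\mc N$, we have $H^k_{\mf m}(M_E)=H^k_{\mc N}(M_E)$. The inverse image of $\mc N$ under $\pi_{\mf b}$ is, as a set, $\td{\mc N}=G\times^B\mf n$. This is a smooth closed subvariety of codimension $r$ in $G\times^B\mf b$. Let $\iota$ be its inclusion. Then $R\Gamma_{\td{\mc N}}\,\mc O=\iota_+\mc O[-r]$.

The functor $R\Gamma_{\mc N}$ is the derived tensor product with $R\Gamma_{\mc N}\,\mc O$, and the derived pullback of $R\Gamma_{\mc N}\,\mc O$ under $\pi_{\mf b}$ is $R\Gamma_{\td{\mc N}}\,\mc O$. So the projection formula gives
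\[
R\Gamma_{\mc N}(\pi_{\mf b+}\mc O)\cong\pi_{\mf b+}(R\Gamma_{\td{\mc N}}\,\mc O)\cong\pi_{\mf n+}\mc O[-r].
\]
By (S2), this complex is concentrated in degree $r$. By (S1), $R\Gamma_{\mc N}(M_E)$ is a direct summand of it. \qed

\subsection{The action map}
Let
\[
a:G\times S\longrightarrow\g,\qquad a(g,s)=\Ad(g)s .
\]
By (K2), $a$ is smooth of relative dimension $r$. It is equivariant for $G\times\C^\times$, where $G$ acts on $G\times S$ by left translation, and $t\in\C^\times$ acts on $G\times S$ by $(g,s)\mapsto(gt^{h/2},t\cdot s)$ and on $\g$ by scaling. Put
\[
\mc K^i=H^{i-r}(a_+\mc O)\qquad(0\le i\le r).
\]
These are $G\times\C^\times$-equivariant $D$-modules on $\g$. We grade equivariant modules so that the linear functions on $\g$ have degree $1$.

\begin{lem}\label{de Rham}
We have an isomorphism of graded $A$-modules, compatible with the action of $G$,
\[
\mc K^i\cong\bigoplus_{V\in{\rm Irr}\,G}V^*\otimes H^i(K(V)).
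\]
\end{lem}
\pf Since $a$ is a smooth morphism of affine varieties, $\mc K^i$ is the $i$-th cohomology of the relative de Rham complex $\Gamma(\Omega^\bullet_{G\times S/\g})$, as a $\C[\g]$-module.

Let $v_j$ be the vector field on $G\times S$ whose flow is $(g,s)\mapsto(g\exp(\tau\xi_j(s)),s)$. By (K2), the kernel of $da$ at $(g,s)$ is the left translate of $\g_s$. Hence $v_1,\ldots,v_r$ form a basis of the relative tangent bundle by (K1). They annihilate $\C[S]$, and they commute since $\g_s$ is abelian. Therefore the relative de Rham complex is the Koszul complex of $v_1,\ldots,v_r$ acting on
\[
\C[G\times S]=\bigoplus_{V\in{\rm Irr}\,G}V^*\otimes V\otimes\C[S].
\]
The field $v_j$ sends the matrix coefficient $\langle v^*,gv\rangle$ to $\langle v^*,g\,\xi_j(s)v\rangle$. So the summand indexed by $V$ is $V^*\otimes K(V)$.

For $p\in A$, we have $p(a(g,s))=p(s)$, so that the two $A$-module structures agree. The gradings agree by the definition of the action of $\C^\times$. \qed

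\begin{thm}\label{identification}
We have $\mc K^i\cong M_{\Lambda^i\h}$ for $0\le i\le r$.
\end{thm}
\pf For $J\subset\{1,\ldots,r\}$, put
\[
\mf H_J=\mf b\oplus\bigoplus_{j\in J}\C e_j,\qquad X_J=G\times^B\mf H_J .
\]
Note that $\mf H_J$ is $B$-stable. We omit the index when $J=\{1,\ldots,r\}$. The $X_J$ with $|J|=r-1$ are the components of a simple normal crossing divisor in $X$. Its complement is $X^\circ=G\times^B\mf H^\circ$, where $\mf H^\circ$ consists of the elements $b+\sum_jc_je_j$ with $b\in\mf b$ and all $c_j\ne0$.

Since $G$ is adjoint, the simple roots form a basis of the character lattice of $T$. Hence the action map $T\times(e+\mf b)\to\mf H^\circ$ is an isomorphism. By (K3), so is $B\times S\to\mf H^\circ$. Thus $X^\circ\cong G\times S$, and $a=\pi_{\mf H}\circ\jmath$, where $\jmath:X^\circ\to X$ is the inclusion.

The $D$-module $\jmath_+\mc O$ consists of the functions with poles along the divisor. Filter it by the number of components along which a pole is allowed. The subquotients are direct sums of the modules $\iota_{J+}\mc O$, where $\iota_J:X_J\to X$ is the inclusion. We now apply $\pi_{\mf H+}$. By the long exact sequences, every composition factor of $\mc K^i$ is a composition factor of a cohomology module of some $\pi_{\mf H_J+}\mc O$. By Theorem \ref{PS}, it is isomorphic to some $M_E$. In particular, it has non-zero restriction to $\g^{rs}$.

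Over $\g^{rs}$, the map $a$ is a torsor under the family of tori $G_x$, by (K2). The $i$-th cohomology of the fiber $a^{-1}(x)$ is canonically $\Lambda^i\g_x^*$, and the flat sections are generated by the characters of $G_x$. So $\mc K^i|_{\g^{rs}}$ is the local system associated to the $W$-module $\Lambda^i\h^*\cong\Lambda^i\h$. This module is irreducible by a classical theorem of Steinberg. Therefore $\mc K^i$ has exactly one composition factor, which is $M_{\Lambda^i\h}$. \qed

\section{Betti numbers}\label{Betti}
In this section, we prove the main theorem, first for $G$-modules and then in general.

\subsection{Representations of the adjoint group}

\begin{thm}\label{free}
Let $V$ be a finite dimensional $G$-module. Then $H^i(K(V))$ is a free $A$-module of rank $\binom{r}{i}\dim V^{\h}$, and its fiber at $s\in S$ is $H^i(\g_s,V)$.
\end{thm}
\pf We may assume that $V$ is irreducible. By Lemma \ref{de Rham} and Theorem \ref{identification}, $H^i(K(V))$ is a direct summand of the $A$-module $M_{\Lambda^i\h}$. By Proposition \ref{depth}, its local cohomology at $\mf m$ vanishes in degrees less than $r$. It is finitely generated and graded, and hence free. The rank is given by \eqref{rank}. Since all cohomology modules of $K(V)$ are free, they commute with base change. \qed

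\subsection{Arbitrary representations}
We use the following theorem of Broer \cite{Br}. Let $M$ be a finite dimensional $G$-module such that $2\alpha$ is not a weight of $M$ for any root $\alpha$. Then restriction to $\h$ is an isomorphism
\begin{equation}\label{Broer}
(\C[\g]\otimes M)^G\longrightarrow(\C[\h]\otimes M^{\h})^W.
\end{equation}

For a graded vector space $L$, we write $\ch L=\sum_k(\dim L_k)q^k$.

\begin{prop}\label{twist}
Let $V=V(\lambda)$, let $\nu$ and $m_\lambda$ be as in the introduction, and put $U=V(\nu)^*$. Then
\[
\dim H^i(\g_e,V)=\binom{r}{i}m_\lambda,\qquad
\ch H^i(\g_e,V)=\frac{\ch H^i(\g_e,V\otimes U)}{\ch U}.
\]
\end{prop}
\pf The weights of $U$ form a single $W$-orbit, and each has multiplicity one. Their pairings with any coroot lie in $\{0,\pm1\}$. Hence no weight of $\End U$ is twice a root. By \eqref{Broer}, we have an isomorphism of graded algebras
\[
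A':=(\C[\g]\otimes\End U)^G\cong\C[\h]^{W_\nu},
\]
where $W_\nu$ is the stabilizer of $\nu$ (cf.\ \cite{Pa}). Thus $A'$ is a polynomial ring in $r$ variables, and it is free over $A$ of rank $|W/W_\nu|=\dim U$. In particular, a finitely generated graded $A'$-module which is free over $A$ has maximal depth, and so is free over $A'$.

The algebra $A'$ acts pointwise on $\C[S]\otimes U$. By the preceding observation, this module is free over $A'$, and its rank is one. The operator $\xi_j^U$ by which $\xi_j$ acts on it is an element of $A'$ of positive degree. The differential of $K(V\otimes U)$ is $\sum_j(\xi_j^V+\xi_j^U)\,\omega_j$. Hence $K(V\otimes U)$ is a complex of free $A'$-modules.

Let $A'_+$ be the ideal of elements of positive degree. Modulo $A'_+$, the operator $\xi_j^U$ becomes $0$ and $\xi_j^V$ becomes $\xi_j(e)$. So $K(V\otimes U)\otimes_{A'}A'/A'_+$ is the Chevalley--Eilenberg complex of $\g_e$ with coefficients in $V$, up to a shift of the grading.

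Now $V\otimes U$ is a $G$-module, and $\dim(V\otimes U)^{\h}=m_\lambda\dim U$. By Theorem \ref{free}, $H^i(K(V\otimes U))$ is free over $A$. Hence it is free over $A'$, of rank $\binom{r}{i}m_\lambda$. Base change to $A'/A'_+$ gives the first equality.

The graded $\g_e$-module $U$ has a filtration with trivial subquotients. Hence
\[
\ch H^i(\g_e,V\otimes U)\le\ch H^i(\g_e,V)\,\ch U
\]
coefficientwise. Both sides take the value $\binom{r}{i}m_\lambda\dim U$ at $q=1$, so that they are equal. \qed

\begin{thm}\label{main}
Let $\g$ be semisimple of rank $r$, let $x\in\g$ be regular, and let $V$ be a finite dimensional $\g$-module. Then
\[
\sum_{i=0}^r y^i\dim H^i(\g_x,V)=(1+y)^r\dim V^{\g_x}.
\]
\end{thm}
\pf Suppose first that $x$ is nilpotent. If $\g$ is simple, then the assertion follows from Proposition \ref{twist} and complete reducibility. In general, an irreducible $\g$-module is an outer tensor product over the simple ideals, and we apply the K\"unneth formula.

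Next, let $x=x_s+x_n$ be the Jordan decomposition. Write $\g_{x_s}=\mf z\oplus\mf l$, where $\mf z$ is the center and $\mf l$ is semisimple. Then $x_n$ is a principal nilpotent element of $\mf l$, and $\g_x=\mf z\oplus\mf l_{x_n}$. Since $\mf z$ acts semisimply on $V$, we have
\[
H^\bullet(\g_x,V)\cong\Lambda^\bullet\mf z^*\otimes H^\bullet(\mf l_{x_n},V^{\mf z}).
\]
The assertion follows from the nilpotent case, since $\dim\mf z+{\rm rank}\,\mf l=r$. \qed

\subsection{Applications}
By the self-duality of the Koszul complex,
\[
\Tor_i^{\Sym(\g_e)}(V,\C)\cong H^{r-i}(\g_e,V)\otimes\Lambda^r\g_e .
\]
So Proposition \ref{twist} gives the second assertion of the theorem in the introduction.

Let ${\rm Gr}$ be the affine Grassmannian of the adjoint group whose Lie algebra is Langlands dual to $\g$. Let $\overline{\rm Gr}_\lambda$ be the spherical Schubert variety attached to $\lambda$, and let $R$ be the cohomology ring of the connected component of ${\rm Gr}$ containing it. Ginzburg \cite{Gi1} showed that $R\cong\Sym(\g_e)$, and that $IH^\bullet(\overline{\rm Gr}_\lambda)\cong V(\lambda)$ as an $R$-module. Thus we obtain the following.

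\begin{cor}
We have $\dim\Tor_i^R(IH^\bullet(\overline{\rm Gr}_\lambda),\C)=\binom{r}{i}m_\lambda$.
\end{cor}

Let $\bO_e$ be the principal nilpotent orbit and $\td{\bO}_e$ its universal cover. The case $i=0$ of the next corollary is due to Kostant \cite{Ko1} and Graham \cite{Gr}.

\begin{cor}
For all $i\ge0$, we have isomorphisms of $\g$-modules
\[
H^i(\td{\bO}_e,\mc O)\cong\bigoplus_\lambda\,(V(\lambda)^*)^{\oplus\binom{r}{i}m_\lambda},
\qquad
H^i(\bO_e,\mc O)\cong\C[\mc N]^{\oplus\binom{r}{i}}.
\]
\end{cor}
\pf Let $\td G$ be the simply connected cover of $G$. By (K4), we have $\td{\bO}_e=\td G/\exp(\g_e)$. Since $\td G$ is affine and $\exp(\g_e)$ is unipotent,
\[
H^i(\td{\bO}_e,\mc O)=H^i(\g_e,\C[\td G])=\bigoplus_\lambda V(\lambda)^*\otimes H^i(\g_e,V(\lambda)).
\]
We apply Proposition \ref{twist}. For $\bO_e$, the sum is over the $\lambda$ in the root lattice, and $\C[\mc N]=H^0(\bO_e,\mc O)$ by \cite{Ko1}. \qed

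\begin{cor}
Let $n\geq 2$, and write $m=kn+l$ with $0\le l<n$. The $i$-th Koszul homology of the power sums $z_1^j+\cdots+z_m^j$ $(1\le j\le n-1)$ on $\C[z_1,\ldots,z_m]/(z_1^n,\ldots,z_m^n)$ is, as an $S_m$-module, the direct sum of $\binom{n-1}{i}$ copies of the permutation module of type $\nu=((k+1)^l,k^{n-l})$.
\end{cor}
\pf Let $\g=\mf{sl}_n$ act on $\C^n=\C[z]/(z^n)$, with $e$ acting as multiplication by $z$. The given ring is $(\C^n)^{\otimes m}$, and the basis $e,e^2,\ldots,e^{n-1}$ of $\g_e$ acts on it by the power sums. By Schur--Weyl duality and Proposition \ref{twist}, the Specht module of shape $\lambda$ occurs in the $i$-th homology $\binom{n-1}{i}K_{\lambda\nu}$ times, where $K_{\lambda\nu}$ is the Kostka number. The assertion follows from Young's rule. \qed

\begin{ex}\label{ghost}{\rm
Let $\g=\mf{sl}_4$, and let $V$ be the $20$-dimensional module of shape $(2,2)$, for which $m_\lambda=2$. Shift the grading so that it begins in degree $0$. The homogeneous components then have dimensions $1,1,3,3,4,3,3,1,1$. The product of the Hilbert series with $(1-q)(1-q^2)(1-q^3)$ is
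\[
1+q^2-(q^3+q^4+2q^5+q^6)+(q^8+2q^9+q^{10}+q^{11})-(q^{12}+q^{14}).
\]
This suggests the Betti numbers $2,5,5,2$, but they are $2,6,6,2$ by Theorem \ref{main}. So one relation and one second syzygy cancel in the Hilbert series. Since $V$ is self-dual, their degree is $7$.}
\end{ex}

\section{Graded character of $H^i(\g_e,V)$}\label{character}
In this section, we compute the degrees in which $H^i(\g_e,V)$ lies. By Proposition \ref{twist}, it is enough to consider a finite dimensional $G$-module $V$.

\subsection{The contribution of a nilpotent orbit}
Let $x\in\mc N$, with orbit $\bO_x$, and let $h_x$ be the semisimple element of an $\mf{sl}_2$-triple with $[h_x,x]=2x$. We take $h_0=0$. Then $C_x=G_x\cap G_{h_x}$ is a Levi factor of $G_x$. Let $\mf u_x$ be the Lie algebra of the unipotent radical of $G_x$, and let $K_x$ be a maximal compact subgroup of $C_x$, with Haar measure $dc$ of total mass one.

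For a class function $\psi$ on the component group of $C_x$, we define
\begin{equation}\label{R}
R_x(V,\psi)=\int_{K_x}\psi(c)\,\tr(u\,|\,V)\,
\frac{\det(1-u^{-1}\,|\,\mf u_x)}{\det(qu-1\,|\,\g_x)}\,dc,
\qquad u=c\,q^{h_x/2}.
\end{equation}
Here the integrand is expanded as a Laurent series in $q^{-1/2}$. This is possible since the eigenvalues of $h_x$ on $\g_x$ are non-negative.

For a finite sequence $L^\bullet$ of graded $G$-modules, put
\[
\chi_V(L^\bullet)=\sum_k(-1)^k\ch\,(V\otimes L^k)^G,
\]
provided that all terms are Laurent series in $q^{-1/2}$. Let $Y_x=\g\setminus(\overline{\bO}_x\setminus\bO_x)$, so that $\iota_x:\bO_x\to Y_x$ is a closed embedding.

\begin{lem}\label{orbit}
Let $\mc L$ be a $G\times\C^\times$-equivariant connection on $\bO_x$, and let $\psi$ be the character of the component group of $C_x$ on its fiber at $x$. Then $\chi_V(H^\bullet(Y_x,\iota_{x+}\mc L))$ is defined and is equal to $R_x(V,\psi)$.
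\end{lem}
\pf Let $\mc V$ be the normal bundle of $\bO_x$. Its fiber at $x$ is $\g/[\g,x]\cong\g_x^*$. The sheaf $\iota_{x+}\mc L$ has an exhaustive equivariant filtration by the order of the normal derivatives, with subquotients
\[
\mc F_p=\mc L\otimes\det\mc V\otimes\Sym^p\mc V\qquad(p\ge0).
\]
Let $F_p$ be the fiber of $\mc F_p$ at $x$. We have
\[
(V\otimes H^k(\bO_x,\mc F_p))^G=H^k(G_x,V\otimes F_p)=H^k(\mf u_x,V\otimes F_p)^{C_x}.
\]
The grading is read off from the subgroup $\{(t^{-h_x},t^2)\}$ of $G\times\C^\times$, which fixes $x$. It is given by $h_x/2$ on $V$ and on $\mf u_x^*$, and by $h_x/2-1$ on the fiber of $\mc V$. The fiber of $\mc L$ lies in degree $0$, because this subgroup is connected.

In particular, the fiber of $\mc V$ lies in degrees at most $-1$. So the degrees which occur are bounded above, and each of them occurs for only finitely many $p$. We may therefore add the Euler characteristics over $p$. The result is the graded Euler characteristic of the $C_x$-invariants in
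\[
\Lambda^\bullet\mf u_x^*\otimes V\otimes\bigoplus_{p\geq 0}F_p .
\]
The graded supertrace of $c\in K_x$ on this space is
\[
\det(1-u\,|\,\mf u_x^*)\,\tr(u\,|\,V)\,\psi(c)\,
\frac{\det(q^{-1}u\,|\,\g_x^*)}{\det(1-q^{-1}u\,|\,\g_x^*)},
\]
which is the integrand of \eqref{R}. \qed

\subsection{The character formula}
Let $\mc B_x=\pi_{\mf b}^{-1}(x)$ be the Springer fiber. By (S1), its cohomology carries an action of $W$, which is trivial on $H^0$ and commutes with the component group of $C_x$. We give its homology the dual action, and put
\[
\psi_x^i(c)=\sum_k(-1)^k\tr\big(c\,\big|\,\Hom_W(\Lambda^i\h,H_k(\mc B_x))\big).
\]
These functions do not depend on $V$.

\begin{thm}\label{graded}
For a finite dimensional $G$-module $V$ and $0\le i\le r$, we have
\[
\ch H^i(\g_e,V)=\prod_{j=1}^r(q^{d_j}-1)\sum_xR_x(V,\psi_x^i),
\]
where $x$ runs over a set of representatives of the nilpotent orbits.
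\end{thm}
\pf Put $E=\Lambda^i\h$. The isomorphism $\mc K^i\cong M_E$ of Theorem \ref{identification} is equivariant, since $G\times\C^\times$ is connected. By Lemma \ref{de Rham} and Theorem \ref{free}, we have
\[
(V\otimes M_E)^G\cong A\otimes H^i(\g_e,V)
\]
as graded $A$-modules. The local cohomology of $A$ at $\mf m$ lies in degree $r$, and has character $\prod_j(q^{d_j}-1)^{-1}$. Hence
\begin{equation}\label{first}
\chi_V(H^\bullet_{\mc N}(M_E))=(-1)^r\,\frac{\ch H^i(\g_e,V)}{\prod_j(q^{d_j}-1)}.
\end{equation}

We compute the left-hand side a second time, orbit by orbit. The perverse sheaf corresponding to $M_E$ is self-dual. By (S1), its stalk at $x$ in degree $k-\dim\g$ is $\Hom_W(E,H^k(\mc B_x))$. The codimension of $\bO_x$ in $\g$ is $n_x=\dim\g_x$. Hence Verdier duality gives the local cohomology sheaves on $Y_x$:
\[
\mc H^{\,n_x-k}_{\bO_x}(M_E)\cong\iota_{x+}\mc L_k,
\]
where $\mc L_k$ is the equivariant connection with fiber $\Hom_W(E,H_k(\mc B_x))$.

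We have $n_x\equiv r\pmod 2$, since $\dim\bO_x$ and $\dim\g-r$ are even. By the local-to-global spectral sequence and Lemma \ref{orbit},
\[
\chi_V(H^\bullet_{\bO_x}(Y_x,M_E))=(-1)^rR_x(V,\psi_x^i).
\]
Finally, we filter $\mc N$ by closed subsets whose successive differences are single orbits. The long exact sequences of local cohomology give
\begin{equation}\label{second}
\chi_V(H^\bullet_{\mc N}(M_E))=(-1)^r\sum_xR_x(V,\psi_x^i).
\end{equation}
The theorem follows by comparing \eqref{first} and \eqref{second}. \qed

\begin{cor}\label{typeA}
Let $\g=\mf{sl}_n$, and let $x_\mu$ be a nilpotent element of Jordan type $\mu$. For a finite dimensional $PGL_n$-module $V$, we have
\[
\sum_iy^i\ch H^i(\g_e,V)=\prod_{j=2}^n(q^j-1)\sum_{\mu\vdash n}(1+y)^{\ell(\mu)-1}R_{x_\mu}(V,1).
\]
\end{cor}
\pf The centralizers in $PGL_n$ are connected. The homology of $\mc B_{x_\mu}$ lies in even degrees, and is the permutation module on $S_n/S_\mu$. Hence
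\[
\psi^i_{x_\mu}=\dim(\Lambda^i\h)^{S_\mu}=\binom{\ell(\mu)-1}{i},
\]
and we apply Theorem \ref{graded}. \qed

\begin{ex}{\rm
Let $\g=\mf{sl}_2$, and let $V$ be irreducible of dimension $2k+1$. In Corollary \ref{typeA}, the principal orbit contributes $q^k-q^{-k-1}$ and the zero orbit contributes $(1+y)q^{-k-1}$. The sum is $q^k+yq^{-k-1}$, which records the kernel and the cokernel of $e$.

Let $\g=\mf{sl}_3$ and $V=\C$. The three orbits contribute
\[
(1-q^{-1})(1-q^{-2}),\qquad(1+y)(q^{-1}+q^{-2}-2q^{-3}),\qquad(1+y)^2q^{-3}.
\]
The sum is $(1+yq^{-1})(1+yq^{-2})$, which is the character of $\Lambda^\bullet\g_e^*$.}
\end{ex}

\begin{rem}{\rm \mbox{}

(1) The multiplicities of $\Lambda^i\h$ in the Springer representations, and hence the functions $\psi^i_x$, were determined in all types by Sommers \cite{So}.

(2) Our argument uses that $G\times S\to\g$ is smooth, and does not apply to non-regular elements. We do not know whether $\dim H^i(\g_x,V)$ is constant along every sheet of $\mf{gl}_n$ for every $PGL_n$-module $V$. For trivial coefficients and a sheet whose nilpotent orbit has rectangular Jordan type, this constancy follows from the strong Macdonald theorem \cite{FGT}.}
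\end{rem}

\end{document}
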